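\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\pf}{\noindent{\it Proof.} }
\renewcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\ph}[5]{{}_{#1}\phi_{#2}\!\left[\begin{array}{c}#3\\#4\end{array};#5\right]}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\Large\bf An elliptic Clausen--Orr type formula\\[4pt] and its nonterminating forms}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\small{\bf Abstract.}
We prove that a four-parameter family of terminating elliptic ${}_{16}V_{15}$ series factors into two ${}_{12}V_{11}$ series. When the nome tends to zero, this becomes the $q$-Clausen--Orr type formula of Guo, Guo and Zeng. A special case is an elliptic analogue of Clausen's formula. We then remove the termination hypothesis, both from the elliptic formula, which becomes a factorization of an elliptic hypergeometric integral, and from the formula of Guo, Guo and Zeng itself.}

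\section{Introduction}

A product of two Gauss series is seldom a single hypergeometric series. The best known exception is Clausen's formula
\[
\left\{{}_2F_1\!\left[\begin{array}{c}a,b\\a+b+1/2\end{array};z\right]\right\}^2
={}_3F_2\!\left[\begin{array}{c}2a,2b,a+b\\a+b+1/2,2a+2b\end{array};z\right],
\]
and others are due to Orr. Basic analogues were found by Jackson \cite{Jackson} and Gasper \cite{Gasper}. For more recent product formulas, see Schlosser \cite{Schlosser} and Cohl and Schlosser \cite{CS}. Our starting point is the main theorem of Guo, Guo and Zeng \cite{GGZ}: for every non-negative integer $n$,
\begin{equation}\label{eq:GGZ}
\ph32{q^{-n},a,x}{c,0}{q,q}\ph32{q^{-n},a,c/x}{c,0}{q,q}
=a^n\,\ph65{q^{-n},cq^n,a,c/a,x,c/x}{c,\pm\sqrt c,\pm\sqrt{cq}}{q,q}.
\end{equation}
The closest earlier result is a formula of Gasper and Rahman \cite{GR89}, \cite[(8.8.18)]{GR}, which writes a product of two nonterminating ${}_2\phi_1$ series as a sum of two ${}_6\phi_5$ series. Its terminating case also leads to \eqref{eq:GGZ}, after one reverses the order of summation and applies \cite[(III.7)]{GR}.

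All these formulas concern ordinary or basic series. We know of no formula of Clausen--Orr type for the elliptic hypergeometric series of Frenkel and Turaev \cite{FT}. In this paper we lift \eqref{eq:GGZ} to the elliptic level, keeping all its parameters, and we free both versions from the termination hypothesis.

We use the notation of \cite{GR} and assume that $0<|p|,|q|<1$. Put
\[
\theta(y;p)=(y,p/y;p)_\infty,\qquad (y;q,p)_k=\prod_{j=0}^{k-1}\theta(yq^j;p).
\]
Several arguments indicate a product, and $\pm$ indicates that both signs occur. The terminating {\it very-well-poised elliptic series} is
\[
{}_{m+5}V_{m+4}(A;B_1,\ldots,B_m;q,p)=\sum_{k\geqslant0}\frac{\theta(Aq^{2k};p)}{\theta(A;p)}
\frac{(A,B_1,\ldots,B_m;q,p)_k}{(q,Aq/B_1,\ldots,Aq/B_m;q,p)_k}\,q^k .
\]
Identities between series are identities of meromorphic functions of the parameters.

\begin{thm}\label{thm:main}
Let $n$ be a non-negative integer, let $g^2=pq$, and put
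\[
E_n(x)={}_{12}V_{11}(pgc/q;\,pg,\,q^{-n},pcq^n,\,a,pc/a,\,x,pc/x;\,q,p^2).
\]
Then
\begin{align}
E_n(x)E_n(c/x)&=a^n\,\frac{(g,pga,gc/a,pgc;q,p^2)_n}{(pg,ga,pgc/a,gc;q,p^2)_n}\notag\\
&\quad\times{}_{16}V_{15}(gc/q;\,g,\,q^{-n},cq^n,\,a,c/a,\,x,c/x,\,\pm\sqrt{pc},\pm\sqrt{pcq};\,q,p).\label{eq:main}
\end{align}
\end{thm}

As $p\to0$, every theta function in \eqref{eq:main} whose argument depends on $p$ tends to $1$, and every other one tends to $1-y$, where $y$ is its argument. Thus \eqref{eq:main} reduces to \eqref{eq:GGZ} term by term. The device of lifting a series that is not very-well-poised by means of $p$-dependent parameters and the nome $p^2$ was used for summation formulas by Warnaar \cite{Warnaar}.

When $c=x^2$, the parameters $x$ and $gx$ of the ${}_{16}V_{15}$ series cancel. This gives an elliptic analogue of Clausen's formula.

\begin{cor}
Let $n$ be a non-negative integer, let $g^2=pq$, and let $c=x^2$. Then
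\begin{align*}
E_n(x)^2&=a^n\,\frac{(g,pga,gc/a,pgc;q,p^2)_n}{(pg,ga,pgc/a,gc;q,p^2)_n}\\
&\quad\times{}_{14}V_{13}(gc/q;\,g,\,q^{-n},cq^n,\,a,c/a,\,x,\,\pm x\sqrt p,\,-gx;\,q,p).
\end{align*}
\end{cor}

The proof of Theorem~\ref{thm:main} also yields a second factorization, in which the base and the nome are both squared.

\begin{thm}\label{thm:second}
Let $n$ be a non-negative integer and let $g^2=-q$. Then
\begin{align*}
&\prod_{h\in\{g,-g\}}{}_{12}V_{11}(hc/q;\,h,\,q^{-n},-cq^n,\,a,-c/a,\,x,-c/x;\,q,p)\\
&={}_{16}V_{15}(-c^2/q;\,-q,\,q^{-2n},c^2q^{2n},\,a^2,c^2/a^2,\,x^2,c^2/x^2,\,-c,-cq,-cp,-cq/p;\,q^2,p^2).
\end{align*}
\end{thm}

Letting $p\to0$ gives a product formula for very-well-poised ${}_{10}\phi_9$ series, which also appears to be new.

\begin{cor}
Let $n$ be a non-negative integer and let $g^2=-q$. Then
\begin{align*}
&\prod_{h\in\{g,-g\}}{}_{10}W_{9}(hc/q;\,h,\,q^{-n},-cq^n,\,a,-c/a,\,x,-c/x;\,q,q)\\
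&={}_{12}W_{11}(-c^2/q;\,-q,\,q^{-2n},c^2q^{2n},\,a^2,c^2/a^2,\,x^2,c^2/x^2,\,-c,-cq;\,q^2,-q^2).
\end{align*}
\end{cor}

We turn to the termination hypothesis. Nonterminating elliptic series diverge in general, and their role is played by integrals. For $0<|r|<1$ and $0<|s_j|<1$, let
\begin{gather*}
\Gamma_r(y)=\prod_{i,j\geqslant0}\frac{1-r^{i+1}q^{j+1}/y}{1-r^iq^jy},\\
I_r(s_1,\ldots,s_N)=\frac{(r;r)_\infty(q;q)_\infty}{2}\oint_{|z|=1}\frac{\prod_{j=1}^N\Gamma_r(s_jz^{\pm1})}{\Gamma_r(z^{\pm2})}\frac{dz}{2\pi iz}.
\end{gather*}
For $N=8$ and $s_1\cdots s_8=(rq)^2$, this is Spiridonov's elliptic analogue of the Gauss function \cite{Spiridonov}.

\begin{thm}\label{thm:integral}
Let $g^2=pq$, let $|g|<|t_i|<1$ for $i=1,2,3$, and let $|pg|<|y|<1$. Write $\mathbf t=(t_1,g/t_1,t_2,g/t_2,t_3,g/t_3)$. Then
\begin{equation}\label{eq:integral}
I_{p^2}(\mathbf t,y,p^2g/y)\,I_{p^2}(\mathbf t,py,pg/y)=C\,I_p(\mathbf t,y,pg/y,\pm\sqrt g,\pm\sqrt{gq}),
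\end{equation}
where
\[
C=\Gamma_{p^2}(g)^4\prod_{1\leqslant i<j\leqslant3}\Gamma_{p^2}\bigl(t_it_j,\ gt_i/t_j,\ gt_j/t_i,\ g^2/(t_it_j)\bigr).
\]
\end{thm}

The proof shows that Theorem~\ref{thm:main} is the leading singular part of \eqref{eq:integral} at $t_1t_2=q^{-n}$. Integrals with similarly paired parameters occur in van de Bult's $W(F_4)$ transformation \cite{vdB} and in Rains's quadratic transformations \cite{Rains}. Those transformations relate one integral to another, whereas \eqref{eq:integral} is a factorization.

Finally, we replace $q^{-n}$ by an arbitrary parameter $b$ in \eqref{eq:GGZ} itself. Put
\begin{align*}
H(a,b,x;c)&=\ph65{a,c/a,b,c/b,x,c/x}{c,\pm\sqrt c,\pm\sqrt{cq}}{q,q},\\
F(a,b,x)&=\ph32{a,b,x}{c,0}{q,q}\\
&\quad+\frac{(q/c,a,b,x;q)_\infty}{(c/q,aq/c,bq/c,xq/c;q)_\infty}\ph32{aq/c,bq/c,xq/c}{q^2/c,0}{q,q}.
\end{align*}
By a limiting case of \cite[(III.34)]{GR}, for $|xq/c|<1$ we have
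\begin{equation}\label{eq:F21}
F(a,b,x)=\frac{(q/c,abq/c;q)_\infty}{(aq/c,bq/c;q)_\infty}\ph21{a,b}{abq/c}{q,xq/c}.
\end{equation}

\begin{thm}\label{thm:basic}
We have
\begin{align}
&H(a,b,x;c)+\frac{(q/c,q^2/c;q)_\infty}{(c/q,c;q)_\infty}\prod_{u=a,b,x}\frac{(u,c/u;q)_\infty}{(q/u,uq/c;q)_\infty}\cdot H(aq/c,bq/c,xq/c;q^2/c)\notag\\
&=\frac{\theta(c/a,c/b;q)}{\theta(c,c/(ab);q)}F(a,b,x)F(a,b,c/x)\notag\\
&\quad+\frac{\theta(a,b;q)}{\theta(c,ab/c;q)}F(c/a,c/b,x)F(c/a,c/b,c/x).\label{eq:basic}
\end{align}
\end{thm}

For $b=q^{-n}$, the second term on each side vanishes and the first quotient of theta functions equals $a^{-n}$, so we recover \eqref{eq:GGZ}. Theorem~\ref{thm:basic} is a companion of \cite[(8.8.18)]{GR}. There the factor $(\,\cdot\,;q)_{2k}$ stands in the numerator of the summand, while here it stands in the denominator, as in \eqref{eq:GGZ}. We do not give a nonterminating form of Theorem~\ref{thm:second}.

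Section~\ref{sec:lemmas} contains two lemmas, from which Theorems~\ref{thm:main} and \ref{thm:second} are deduced in Section~\ref{sec:main}. Theorems~\ref{thm:integral} and \ref{thm:basic} are proved in Sections~\ref{sec:integral} and \ref{sec:basic}.

\section{Two lemmas}\label{sec:lemmas}

We treat Theorems~\ref{thm:main} and \ref{thm:second} together. Let
\[
(r,\omega,\zeta)=(p^2,p,q)\quad\text{(Case I)},\qquad\text{or}\qquad(r,\omega,\zeta)=(p,-1,-q^2)\quad\text{(Case II)},
\]
and let $g^2=\omega q$. Write $[y]_k=(y;q,r)_k$ and $\langle y\rangle_k=[y,\omega y]_k$. Then $\langle y\rangle_k=(y;q,p)_k$ in Case I, and $\langle y\rangle_k=(y^2;q^2,p^2)_k$ in Case II. Since $\theta(ry;r)=\theta(1/y;r)=-\theta(y;r)/y$, we have
\begin{equation}\label{eq:rho}
\rho_k(y):=\frac{[\omega^2y]_k}{[y]_k}=\begin{cases}(-y)^{-k}q^{-\binom k2}&\text{in Case I},\\1&\text{in Case II}.\end{cases}
\end{equation}
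For the same reason, the terms of a $V$ series with nome $r$ do not change when two parameters $B_i,B_j$ are replaced by $rB_i,B_j/r$. We call this the {\it shift rule}.

Assume that one of $a,b,x$ is a non-positive integer power of $q$, and define
\begin{align*}
E(a,b,x)&={}_{12}V_{11}(\omega gc/q;\,\omega g,\,a,\omega c/a,\,b,\omega c/b,\,x,\omega c/x;\,q,r)=\sum_ke_k,\\
E^*(a,b,x)&={}_{12}V_{11}(gc/q;\,g/\omega^2,\,a,\omega c/a,\,b,\omega c/b,\,x,\omega c/x;\,q,r)=\sum_ke^*_k,
\end{align*}
and $S(a,b,x)=\sum_k\sigma_k$. Here, with products taken over $u=a,b,x$,
\begin{align*}
e_k&=\frac{\theta(\omega gcq^{2k-1};r)}{\theta(\omega gc/q;r)}\frac{[\omega gc/q,\omega g]_k}{[q,c]_k}\,q^k\prod_u\frac{[u,\omega c/u]_k}{[gu,\omega gc/u]_k},\\
e^*_k&=\frac{\theta(gcq^{2k-1};r)}{\theta(gc/q;r)}\frac{[gc/q,g/\omega^2]_k}{[q,\omega^2c]_k}\,q^k\prod_u\frac{[u,\omega c/u]_k}{[gu/\omega,gc/u]_k},\\
\sigma_k&=\frac{\theta(gcq^{2k-1},\omega gcq^{2k-1};r)}{\theta(gc/q,\omega gc/q;r)}\frac{\langle gc/q,g\rangle_k\,[\omega c]_{2k}}{\langle q,c\rangle_k\,[c]_{2k}}\,\zeta^k\prod_u\varphi_k(u),
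\qquad\varphi_k(u)=\frac{\langle u,c/u\rangle_k}{\langle gu,gc/u\rangle_k}.
\end{align*}

For $b=q^{-n}$, the sum $S$ is the ${}_{16}V_{15}$ series of Theorem~\ref{thm:main} in Case I, and that of Theorem~\ref{thm:second} in Case II. Indeed, in Case I we have $(\pm\sqrt y,\pm\sqrt{yq};q,p)_k=[y]_{2k}$, and in Case II
\[
\frac{(-c,-cq,-cp,-cq/p;q^2,p^2)_k}{(cq,c,cq/p,cp;q^2,p^2)_k}=(-1)^k\frac{[-c]_{2k}}{[c]_{2k}}.
\]

All three sums are symmetric in $a,b,x$. The terms $e_k$ and $e_k^*$ are invariant under $x\mapsto rx$ and $x\mapsto\omega c/x$. The function $\varphi_k(x)$ is invariant under $x\mapsto rx$, $x\mapsto\omega x$ and $x\mapsto c/x$.

\begin{lem}\label{lem:bailey}
Let $n$ be a non-negative integer. Then $E^*(a,q^{-n},\omega x)=\lambda E(a,q^{-n},x)$, where
\[
\lambda=\frac{[gc,\,g/\omega,\,ga,\,\omega gc/a]_n}{[\omega gc,\,g,\,ga/\omega,\,gc/a]_n}.
\]
\end{lem}

\pf The Frenkel--Turaev transformation \cite{FT}, \cite[Chapter 11]{GR} states that, with $\Lambda=A^2q/(B_1B_2B_3)$ and $B_6=\Lambda Aq^{n+1}/(B_4B_5)$,
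\begin{align*}
{}_{12}V_{11}(A;B_1,\ldots,B_6,q^{-n};q,r)
&=\frac{[Aq,\,Aq/(B_4B_5),\,\Lambda q/B_4,\,\Lambda q/B_5]_n}{[\Lambda q,\,\Lambda q/(B_4B_5),\,Aq/B_4,\,Aq/B_5]_n}\\
&\quad\times{}_{12}V_{11}\Bigl(\Lambda;\frac{\Lambda B_1}A,\frac{\Lambda B_2}A,\frac{\Lambda B_3}A,B_4,B_5,B_6,q^{-n};q,r\Bigr).
\end{align*}
Take $A=gc/q$ and $(B_1,\ldots,B_5)=(g/\omega^2,\omega x,c/x,a,\omega c/a)$. Then $\Lambda=\omega A$ and $B_6=\omega cq^n$. The left-hand side is $E^*(a,q^{-n},\omega x)$, and the quotient on the right is $\lambda$. The first three parameters of the new series are $g/\omega$, $\omega^2x$, $\omega c/x$. By the shift rule they may be replaced by $\omega g$, $x$, $\omega c/x$. \qed

\begin{lem}\label{lem:top}
If $b=q^{-n}$ and $a=\omega x$, then $e_ne_n^*=\sigma_n$.
\end{lem}

\pf Write $\rho=\rho_n$. From the definitions,
\[
\frac{e_ne^*_n}{\sigma_n}=\Bigl(\frac{q^2}{\zeta}\Bigr)^n\frac{[g/\omega^2,\omega q,\omega c]_n\,[c]_{2n}}{[g,q,\omega^2c]_n\,[\omega c]_{2n}}
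\prod_{u}\frac{[u,\omega c/u]_n}{[\omega u,c/u]_n}\,\rho(gu/\omega).
\]
Since $[yq^{-n}]_n=(-y)^nq^{-\binom{n+1}2}[q/y]_n$, the fraction under the product sign at $u=q^{-n}$ equals
\[
\frac{[q]_n[c]_n[\omega c]_{2n}}{\omega^n[q/\omega]_n[\omega c]_n[c]_{2n}}.
\]
The fractions at $u=x$ and $u=\omega x$ have product $\rho(c/(\omega x))/\rho(x)$. Hence
\[
\frac{e_ne^*_n}{\sigma_n}=\Bigl(\frac{q^2}{\zeta\omega}\Bigr)^n
\frac{\rho(q/\omega)\,\rho(gq^{-n}/\omega)\,\rho(gx)\,\rho(gx/\omega)\,\rho(c/(\omega x))}{\rho(g/\omega^2)\,\rho(c)\,\rho(x)}.
\]
In Case II every factor is $1$. In Case I, by \eqref{eq:rho} and $g^2=pq$, the right-hand side equals $(q/p)^nq^{-n(n-1)}(q^{2-n}/p)^{-n}=1$. \qed

\section{Proof of Theorems \ref{thm:main} and \ref{thm:second}}\label{sec:main}

We shall prove that
\begin{equation}\label{eq:sym}
E(a,q^{-n},x)\,E^*(a,q^{-n},x)=S(a,q^{-n},x).
\end{equation}
In Case II this is Theorem~\ref{thm:second}. In Case I, Lemma~\ref{lem:bailey} gives
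\[
E(a,q^{-n},c/x)=\lambda^{-1}E^*(a,q^{-n},pc/x)=\lambda^{-1}E^*(a,q^{-n},x).
\]
Moreover $[ga/p]_n/[g/p]_n=a^n[pga]_n/[pg]_n$ by \eqref{eq:rho}, so $\lambda^{-1}$ is the factor in front of the ${}_{16}V_{15}$ series in \eqref{eq:main}. Thus \eqref{eq:sym} implies Theorem~\ref{thm:main} as well.

By continuity we may suppose that no $q^ic^j$ with $(i,j)\ne(0,0)$ lies in the group $\Omega$ generated by $r$ and $\omega$. Let $\Delta_n(a,x)$ be the left-hand side of \eqref{eq:sym} minus the right-hand side. Clearly $\Delta_0=0$. Let $n\geqslant1$, and suppose that $\Delta_m=0$ for all $m<n$.

Fix a generic $a$. By Lemma~\ref{lem:bailey}, the left-hand side of \eqref{eq:sym} equals
\[
\lambda^{-1}E^*(a,q^{-n},x)\,E^*(a,q^{-n},\omega x).
\]
Therefore $\Delta_n(a,x)$ is invariant under $x\mapsto rx$, $x\mapsto\omega x$ and $x\mapsto c/x$. The symmetry of the three sums gives
\[
\Delta_n(a,q^{-m})=\Delta_m(a,q^{-n})=0\qquad(0\leqslant m<n).
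\]
So $\Delta_n(a,x)$ vanishes on $q^{-m}\Omega$ and $cq^m\Omega$ for $0\leqslant m<n$. These points are exactly the zeros of $\varphi_n(x)$, and they are simple zeros.

Next, $E$ and $E^*$ become holomorphic in $x\ne0$ after multiplication by $[gx,\omega gc/x]_n$ and $[gx/\omega,gc/x]_n$, respectively. The product of these two factors has the same zeros, all simple, as the denominator $\langle gx,gc/x\rangle_n$ of $\varphi_n(x)$. This denominator also clears the poles of $S$. It follows that $\Delta_n(a,x)/\varphi_n(x)$ is holomorphic on $\mathbb C\setminus\{0\}$. Being invariant under $x\mapsto rx$, it does not depend on $x$.

Now $\Delta_n$ is symmetric in $a$ and $x$, and $\sigma_n$ is a non-zero constant multiple of $\varphi_n(a)\varphi_n(x)$. Hence $K=\Delta_n(a,x)/\sigma_n$ depends on neither $a$ nor $x$. To find $K$, put $a=\omega x$. By Lemma~\ref{lem:top},
\[
K=\Bigl(\sum_{k=0}^n\frac{e_k}{e_n}\Bigr)\Bigl(\sum_{k=0}^n\frac{e^*_k}{e^*_n}\Bigr)-\sum_{k=0}^n\frac{\sigma_k}{\sigma_n}.
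\]
For $k<n$, each of $e_k/e_n$, $e^*_k/e^*_n$ and $\sigma_k/\sigma_n$ has the factor
\[
\theta(gxq^{n-1};r)=\theta(gaq^{n-1}/\omega;r)
\]
in its numerator. By the assumption on $q$ and $c$, none of their denominators vanishes at $x=q^{1-n}/g$. Letting $x$ tend to this point, we obtain $K=1\cdot1-1=0$. This completes the induction. \qed

\section{Proof of Theorem \ref{thm:integral}}\label{sec:integral}

We use a method of Rains \cite[Section 1]{Rains}. Both sides are expanded in powers of $p^{1/4}$, and the coefficients turn out to be Laurent polynomials that are determined by the terminating cases. We need the standard relations
\begin{gather*}
\Gamma_r(qw)=\theta(w;r)\Gamma_r(w),\qquad\Gamma_r(w)\Gamma_r(rq/w)=1,\\
\Gamma_p(w)=\Gamma_{p^2}(w,pw),\qquad\Gamma_p(\pm\sqrt w,\pm\sqrt{qw})=\Gamma_{p^2}(w).
\end{gather*}
In this section $q$ is fixed. A {\it monomial} means a non-zero constant times a Laurent monomial in the variables $t_1,t_2,\xi,\eta$.

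\begin{lem}\label{lem:formal}
Let $N=2m+4$, and let $r$ be a non-zero constant times $\epsilon^d$. Let $s_1=t_1$ and $s_2=t_2$, and for $3\leqslant j\leqslant N$ let $s_j$ be $\epsilon^{d_j}$ times a monomial, where $d$ and $d_j$ are integers with $0<d_j<d$. Suppose that $s_1\cdots s_N=(rq)^m$. Then $(t_1t_2;q)_\infty I_r(s_1,\ldots,s_N)$ is holomorphic at $\epsilon=0$, and its Taylor coefficients are Laurent polynomials in $t_1,t_2,\xi,\eta$.

If we put $t_1=q^{-n}/t_2$ in these coefficients, with $t_2$ generic and $|q|<|t_2|<1$, then we obtain the Taylor series of
\begin{equation}\label{eq:special}
(t_1t_2;q)_\infty P\cdot{}_{N+4}V_{N+3}(t_1^2;t_1s_2',\ldots,t_1s_N';q,r),\qquad
P=\frac{\prod_{j=2}^N\Gamma_r(s_jt_1^{\pm1})}{\Gamma_r(t_1^{-2})}.
\end{equation}
Here $s'_j=s_j/r^{m_j}$ for any integers $m_j$ with $m_1=m_2=0$ and sum $m$, and the product $(t_1t_2;q)_\infty\Gamma_r(t_1t_2)$ is defined by continuity.
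\end{lem}

\pf Put
\[
W(z)=\frac{\prod_j\Gamma_r(s_jz^{\pm1})}{\Gamma_r(z^{\pm2})},\qquad
W_0(z)=\frac{(z^{\pm2};q)_\infty}{(t_1z^{\pm1},t_2z^{\pm1};q)_\infty},\qquad
\Phi(z)=(r;r)_\infty\frac{W(z)}{W_0(z)}.
\]
Apart from $(r;r)_\infty$, the function $\Phi$ is a convergent product of factors $(\epsilon^lz^iM;q)_\infty^{\pm1}$, where $M$ is a monomial and $l\geqslant1$, with finitely many factors for each $l$. Hence $\Phi$ is holomorphic at $\epsilon=0$, locally uniformly for non-zero $z,t_1,t_2,\xi,\eta$. Its Taylor coefficients are Laurent polynomials in these five variables and are invariant under $z\mapsto1/z$.

We have $(t_1t_2;q)_\infty I_r=L(\Phi)$, where
\[
L(f)=\frac{(q,t_1t_2;q)_\infty}2\oint_{|z|=1}f(z)W_0(z)\frac{dz}{2\pi iz},
\]
and $L$ may be applied term by term. The Askey--Wilson integral \cite[(6.1.1)]{GR} with two parameters equal to zero gives
\[
L\bigl((t_1z^{\pm1};q)_k\bigr)=(t_1t_2;q)_k.
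\]
The functions $(t_1z^{\pm1};q)_k$ form a basis of the symmetric Laurent polynomials in $z$ over $\mathbb C[t_1^{\pm1}]$. This proves the first assertion.

Let $f$ be a symmetric Laurent polynomial, and continue $L(f)$ analytically in $t_1$ to the point $q^{-n}/t_2$. The poles $z=(t_1q^k)^{\pm1}$ with $0\leqslant k\leqslant n$ cross the unit circle. The integral that remains over the circle is finite and is multiplied by $(q^{-n};q)_\infty=0$. Therefore, at this point,
\[
L(f)=\sum_{k=0}^nf(t_1q^k)\cdot(q,t_1t_2;q)_\infty\mathop{\rm Res}_{z=t_1q^k}\frac{W_0(z)}z,
\]
where each term is defined by continuity. Applying this to the Taylor coefficients of $\Phi$, we obtain the Taylor series of
\[
(r;r)_\infty(q,t_1t_2;q)_\infty\sum_{k=0}^n\mathop{\rm Res}_{z=t_1q^k}\frac{W(z)}z.
\]
The term $k=0$ equals $(t_1t_2;q)_\infty P$. Since $s_1\cdots s_N=(rq)^m$, we have
\[
\frac{W(qz)}{W(z)}=q\Bigl(\frac{qz^2}r\Bigr)^m\frac{\theta(q^2z^2;r)}{\theta(z^2;r)}\prod_{j=1}^N\frac{\theta(s_jz;r)}{\theta(qz/s_j;r)}
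=q\,\frac{\theta(q^2z^2;r)}{\theta(z^2;r)}\prod_{j=1}^N\frac{\theta(s'_jz;r)}{\theta(qz/s'_j;r)}.
\]
At $z=t_1q^k$ this is the ratio of consecutive residues. It is also the ratio of consecutive terms of the series in \eqref{eq:special}. \qed

Now put
\[
g=\epsilon^2,\qquad p=\epsilon^4/q,\qquad t_3=\epsilon\xi,\qquad y=\epsilon^3\eta.
\]
Lemma~\ref{lem:formal} applies to the two integrals on the left of \eqref{eq:integral} with $(m,d)=(2,8)$, and to the one on the right with $(m,d)=(4,4)$. Every argument in $C$ other than $t_1t_2$ has order between $1$ and $4$ in $\epsilon$. So $(t_1t_2;q)_\infty C$ is a product of the same kind as $\Phi$. After multiplication by $(t_1t_2;q)_\infty^2$, both sides of \eqref{eq:integral} are therefore power series in $\epsilon$ with Laurent polynomial coefficients.

It suffices to show that these series agree at $t_1t_2=q^{-n}$ for every $n\geqslant0$. Indeed, the coefficients then agree identically, so \eqref{eq:integral} holds for small $\epsilon$. It follows in general because both sides are holomorphic on the connected parameter domain of the theorem.

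Use the notation of Section~\ref{sec:lemmas} in Case I, with
\[
A=t_1^2,\qquad c=qA/g,\qquad b=t_1t_2=q^{-n},\qquad a=t_1t_3,\qquad x=t_1y.
\]
Note that $gA=pc$. For each of the three integrals, the numbers $t_1s_j$ with $j\geqslant2$ consist of $g,\,b,\,pc/b,\,a,\,pc/a$ together with, respectively,
\[
(x,\ p^3c/x),\qquad(px,\ p^2c/x),\qquad(x,\ p^2c/x,\ \pm\sqrt{pc},\ \pm\sqrt{pcq}).
\]
For the first two integrals, divide $g$ and the last entry by $p^2$. For the third, divide $pc/a$ and $pc/b$ by $p$, and $p^2c/x$ by $p^2$. The three series in \eqref{eq:special} are then $E^*(a,b,x)$, $E^*(a,b,px)$ and $S(a,b,x)$. By Lemma~\ref{lem:bailey} and \eqref{eq:sym}, the product of the first two is $\lambda$ times the third. It remains to check that the corresponding factors $P_1,P_2,P_3$ in \eqref{eq:special} satisfy
\begin{equation}\label{eq:pref}
\frac{CP_3}{P_1P_2}=\lambda\qquad\text{at }b=q^{-n}.
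\end{equation}

Put
\[
R(w)=\frac{\Gamma_{p^2}(w)^2}{\Gamma_p(w)}=\frac{\Gamma_{p^2}(w)}{\Gamma_{p^2}(pw)}=\Gamma_{p^2}(w,g^2/w).
\]
Then $R(g^2/w)=R(w)$ and $R(wq^n)/R(w)=[w]_n/[pw]_n$. Also,
\[
C=R(g)^2\prod_{i<j}R(t_it_j,gt_i/t_j).
\]
In $P_1P_2/P_3$ the factors containing $y$ cancel. The parameter $g/t_1$ contributes $R(g,g/A)$. The parameters $\pm\sqrt g,\pm\sqrt{gq}$ contribute $1/\Gamma_{p^2}(gA,g/A)=1/R(g/A)$. Thus
\[
\frac{P_1P_2}{P_3}=\frac{R(g)}{R(1/A)}\prod_{j=2,3}R\bigl(t_1t_j,\ t_j/t_1,\ gt_1/t_j,\ g/(t_1t_j)\bigr).
\]
Using $g^2A=pgc$, we conclude that at $b=q^{-n}$,
\[
\frac{CP_3}{P_1P_2}=\frac{R(g)}{R(g/b)}\cdot\frac{R(1/A)}{R(b/A)}\cdot\frac{R(ab/A)}{R(a/A)}\cdot\frac{R(gb/a)}{R(g/a)}
=\frac{[pg,\,p^2gc,\,pgc/a,\,ga]_n}{[g,\,pgc,\,p^2gc/a,\,pga]_n}.
\]
By \eqref{eq:rho}, the last expression equals
\[
\lambda\,\frac{\rho_n(g/p)\,\rho_n(gc)}{\rho_n(gc/a)\,\rho_n(ga/p)}=\lambda.
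\]
This proves \eqref{eq:pref}, and hence the theorem. \qed

\section{Proof of Theorem \ref{thm:basic}}\label{sec:basic}

In this section we write $(y)_k$ for $(y;q)_k$ and assume that $a,b,c$ are generic. Let $D(x)$ be the left-hand side of \eqref{eq:basic} minus the right-hand side. Clearly $D(c/x)=D(x)$.

\begin{lem}\label{lem:values}
For every non-negative integer $m$, we have $D(q^{-m})=0$.
\end{lem}

\pf Put $f(a,b)=F(a,b,q^{-m})$, which is the terminating ${}_3\phi_2$ series in the definition of $F$. By \eqref{eq:GGZ} and the symmetries of $H$, the left-hand side of \eqref{eq:basic} at $x=q^{-m}$ equals
\[
H(a,b,q^{-m};c)=a^{-m}f(a,b)f(a,c/b)=(c/b)^{-m}f(c/b,a)f(c/b,c/a).
\]
In particular, $f(c/a,c/b)=(c/(ab))^mf(a,b)$. By \eqref{eq:F21}, the right-hand side of \eqref{eq:basic} is therefore $f(a,b)\,\ell(t^m)$, where for a polynomial $\psi(t)$ we put
\begin{align*}
\ell(\psi)&=\frac{(c/a,c/b)_\infty}{(c,c/(ab))_\infty}\sum_{k\geqslant0}\frac{(a,b)_k\,q^k}{(q,abq/c)_k}\,\psi(q^k)\\
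&\quad+\frac{(a,b)_\infty}{(c,ab/c)_\infty}\sum_{k\geqslant0}\frac{(c/a,c/b)_k\,q^k}{(q,cq/(ab))_k}\,\psi\Bigl(\frac{cq^k}{ab}\Bigr).
\end{align*}
The nonterminating $q$-Chu--Vandermonde sum \cite[(II.23)]{GR} says that $\ell(1)=1$. Applying it with $a,c$ replaced by $aq^j,cq^j$ gives
\[
\ell\bigl((at)_j\bigr)=\frac{(a,c/b)_j}{(c)_j}.
\]
Since $(at)^m=\sum_{j=0}^m(q^{-m},at)_j\,q^j/(q)_j$ by \cite[(II.6)]{GR}, we get $\ell(t^m)=a^{-m}f(a,c/b)$. The two sides therefore agree. \qed

Let $M=(c)_\infty^2\prod_{u=a,b,x}(q/u,uq/c)_\infty$. Then $MD$ is holomorphic in $x\ne0$. Consider the involution
\[
\iota:(a,b,x,c)\mapsto(aq/c,\,bq/c,\,xq/c,\,q^2/c),
\]
which commutes with each of the substitutions $u\mapsto c/u$. Both $M$ times the left-hand side of \eqref{eq:basic} and the function
\[
\widehat F(a,b,x)=(c,aq/c,bq/c,xq/c)_\infty F(a,b,x)
\]
have the form $X-(q/c)\,X\circ\iota$. Hence $\iota$ multiplies each of them by $-c/q$. The first term on the right of \eqref{eq:basic}, multiplied by $M$, is
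\[
\frac{(q/a,c/a,q/b,c/b)_\infty}{\theta(c,c/(ab);q)}\,\widehat F(a,b,x)\,\widehat F(a,b,c/x).
\]
Since $\theta(q^2/c;q)=-(c/q)\theta(c;q)$, the involution multiplies this term by $-c/q$ too. The same holds for the second term, which arises from the first by $(a,b)\mapsto(c/a,c/b)$. Thus $(MD)\circ\iota=-(c/q)MD$.

By Lemma~\ref{lem:values}, $MD$ vanishes at $x=q^{-m}$ and $x=cq^m$ for $m\geqslant0$. Applying $\iota$, we see that it also vanishes at $x=cq^{-m-1}$ and $x=q^{m+1}$. Hence $MD/\theta(x,c/x;q)$ is holomorphic in $x\neq0$. Equivalently, so is
\[
U(x)=\frac{D(x)}{(x,c/x)_\infty}.
\]

Choose $\tau>0$ such that the circles $|x|=\tau|q|^{-N}$, $N\in\mathbb Z$, avoid $q^{\mathbb Z}$ and $cq^{\mathbb Z}$. On these circles $|(xq^k)_\infty|$ and $|(xq^{k+1}/c)_\infty|$ are bounded below by a positive constant independent of $k$ and $N$. For fixed $k$ they tend to infinity uniformly as $N\to\infty$.

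Both $F(a,b,x)/(x)_\infty$ and the left-hand side of \eqref{eq:basic} divided by $(x,c/x)_\infty$ have the form
\[
\sum_{k\geqslant0}\frac{\alpha_k\,q^k}{(xq^k)_\infty}+\sum_{k\geqslant0}\frac{\beta_k\,q^k}{(xq^{k+1}/c)_\infty},
\]
where $\alpha_k$ and $\beta_k$ are bounded uniformly in $k$ and in large $|x|$. By dominated convergence, both tend to $0$ uniformly on the circles as $N\to\infty$. Meanwhile $F(a,b,c/x)/(c/x)_\infty$ stays bounded. The same statements hold with $a,b$ replaced by $c/a,c/b$. Therefore $U(x)\to0$ uniformly on these circles. Since $U(c/x)=U(x)$, the maximum principle gives $U=0$. \qed

\end{document}
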